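# Spanning trees in graphs of odd edge-connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ok and Thomassen determined the minimum number of spanning trees of a $k$-edge-connected graph on $n$ vertices for even $k$, and left its growth rate open for odd $k$. We determine this rate for every odd $k\ge 11$: the minimum is of order $n\left(\frac{k+1}{2}\right)^n$, the same as for edge-connectivity $k+1$. For these $k$ we also prove that $k$-regular $k$-edge-connected graphs have exponentially more spanning trees than the minimum, as their examples had suggested. The proofs combine the decomposition of a spanning tree at a vertex with an induction that rewards vertices of large degree.

## 1. Introduction

A graph is $k$-edge-connected if it stays connected after the removal of any $k-1$ edges. Parallel edges are allowed. We write $\tau(G)$ for the number of spanning trees of $G$, and $\tau_k(n)$ for the minimum of $\tau(G)$ over all $k$-edge-connected graphs with $n$ vertices. The growth rate of this minimum is
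$$c_k=\liminf_{n\to\infty}\tau_k(n)^{1/n}.$$

Extremal questions for $\tau(G)$ have mostly been studied under degree conditions. McKay [8] found the largest growth rate for regular simple graphs. The smallest one was investigated by Alon [1], Kostochka [4], and Sereni and Yilma [11]. Pekárek, Sereni and Yilma [10] treated connected regular multigraphs, and Xu and Xu [12] recently considered the analogous question for spanning forests.

For edge-connectivity the basic work is due to Ok and Thomassen [9]. They proved $\tau_k(n)\ge n(k/2)^{n-1}$. For even $k$ this is attained by the cycle in which every edge has multiplicity $k/2$. For odd $k$ they showed $c_k>k/2$, in particular $c_3>1.77$ and $c_5>2.75$, and prisms give $c_3\le\sqrt{2+\sqrt3}<2$.

For odd $k\ge5$ their best example is the cycle with all multiplicities $(k+1)/2$, except for one that is smaller by $1$. This leaves
$$\frac k2<c_k\le\frac{k+1}{2},$$
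and we know of no odd $k\ge5$ for which $c_k$ has been determined. Ok and Thomassen also noticed a surprising feature of their $k$-regular examples for odd $k\ge5$: asymptotically they all have more spanning trees than the $(k+1)$-regular cycle.

We prove that $c_k=(k+1)/2$ for all odd $k\ge11$, and we find $\tau_k(n)$ up to a factor depending only on $k$. For the same values of $k$ we show that the surprising feature is shared by all large $k$-regular $k$-edge-connected graphs. The cases $k=5,7,9$ are not settled here.

One step of our proof resembles the approach of Lackner and Panholzer [5] to runs in labelled trees and mappings. They remove the node with the smallest label, distinguish the ways in which the remaining pieces were attached to it, and record these cases in a generating function. For Cayley trees this leads to a differential equation. We apply a decomposition at a vertex to the spanning trees of an arbitrary graph, where it gives inequalities instead. A typical node has about two subtrees, and the generating function shows that this forces a favourable contraction near some vertex.

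Some ingredients are borrowed. Induction hypotheses that depend on the vertex degrees appear in [4, 11]. The lifting of edges was used for the present problem in [9]. The facts on electrical networks and the redistribution of charges are classical tools.

Section 2 contains the notation and the results. Section 3 develops the decomposition. In Section 4 we prove the main inequality. Section 5 sharpens it, treats regular graphs and discusses the remaining values of $k$.

## 2. Preliminaries and main results

### 2.1. Preliminaries

All graphs are finite and loopless. The number of edges between $u$ and $v$ is $w_{uv}$. If $w_{uv}=w\ge1$, these edges form a *$w$-bundle*, and $w$ is its *weight*. The degree of $v$ is $d_v$, its set of neighbours is $N(v)$, and $d(X)$ is the number of edges leaving a vertex set $X$.

The graph $G/X$ arises by identifying the vertices of $X$ and deleting loops. This operation preserves $k$-edge-connectivity; we regard the graph with one vertex as $k$-edge-connected.

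We use the following standard facts, see [6]. In a connected graph,
$$R_{uv}=\frac{\tau(G/\{u,v\})}{\tau(G)}$$
is the effective resistance between $u$ and $v$. For adjacent $u,v$ it is the probability that a given edge $uv$ lies in a uniformly random spanning tree. Hence $w_{uv}R_{uv}\le1$, and $\theta_v=\sum_u w_{uv}R_{uv}$ is the expected degree of $v$ in that tree. This gives Foster's identity [2],
$$\sum_v\theta_v=2n-2. \tag{1}$$
By Rayleigh's principle, identifying vertices does not increase effective resistances, and deleting edges does not decrease them.

To *lift* two edges $uy,uy'$ means to replace them by an edge $yy'$, which is discarded if $y=y'$. Mader's theorem [7], see also [3], states the following. If $G$ is $2$-edge-connected and $d_u\ge4$, then two edges at $u$ can be lifted without changing the local edge-connectivity between any two vertices other than $u$.

Throughout, $k\ge11$ is odd and
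$$h=\frac{k+1}{2}\ge6,\qquad t=\frac{k-1}{2}=h-1 .$$
We assign to a degree $d$ the value
$$f(d)=\begin{cases}h,& d\le 2h,\\ (d+h)/3,& 2h\le d\le5h,\\ 2h,& d\ge5h.\end{cases}$$
The function $f$ is nondecreasing with slope at most $1/3$. On $[2h,\infty)$ it is concave, and there
$$f(d)\le\sqrt{h(d-h)}\le d/2. \tag{2}$$
For $d\le 5h$ the first inequality is equivalent to $(d-2h)(d-5h)\le0$, and for larger $d$ it is clear.

### 2.2. Results

#### 2.2.1. The minimum number of spanning trees

**Theorem 1.** *For every odd $k\ge11$ there is an $\varepsilon>0$ such that, for all $n\ge2$,*
$$\max\{h,\varepsilon n\}\cdot h^{n-2}\le\tau_k(n)\le(tn+1)\,h^{n-2}.$$
*In particular, $c_k=(k+1)/2$.*

The upper bound is the example from [9]. A cycle of $n-1$ bundles of weight $h$ and one of weight $t$ is $k$-edge-connected, and it has $h^{n-1}+(n-1)th^{n-2}$ spanning trees. The lower bounds rest on the following inequality.

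**Theorem 2.** *Let $k\ge11$ be odd. Every $k$-edge-connected graph $G$ with $n$ vertices satisfies*
$$\tau(G)\ge\frac1h\prod_v f(d_v)\ge h^{n-1}.$$

**Remark 1.** For even edge-connectivity the cycle is optimal for every $n$. For odd $k$ it is not. A cycle of four $t$-bundles together with its two diagonals is $k$-edge-connected, and it has $4th^2<(4t+1)h^2$ spanning trees.

#### 2.2.2. Regular graphs

**Theorem 3.** *For every odd $k\ge11$ there is an $\varepsilon>0$ such that every $k$-regular $k$-edge-connected graph $G$ with $n$ vertices satisfies*
$$\tau(G)\ge(1+\varepsilon)^n h^{n-1}.$$

By comparison, the minimum over $(k+1)$-regular $(k+1)$-edge-connected graphs is only $nh^{n-1}$.

## 3. Decomposition at the smallest label

### 3.1. Arbitrary vertices

Let $G$ be connected with at least two vertices. Give a vertex $v$ the smallest label, and direct every spanning tree towards $v$. Removing $v$ leaves subtrees $T_1,\dots,T_r$, which form a spanning forest $F$ of $G-v$. Conversely, a spanning tree is obtained from $F$ by choosing, independently for each $i$, one edge between $T_i$ and $v$.

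Marking the in-neighbour $u$ of $v$ by a variable $x_u$, we get the generating function
$$Z_v(\mathbf x)=\sum_F\ \prod_{i=1}^{r}\ \sum_{u\in T_i\cap N(v)}x_u .$$
It has degree at most one in each variable. At the point $x_u=w_{uv}$ we have, for distinct $u,u'\in N(v)$,
$$Z_v=\tau(G),\qquad \partial_uZ_v=\tau(G/\{v,u\}),\qquad \partial_u\partial_{u'}Z_v=\tau(G/\{v,u,u'\}). \tag{3}$$
Moreover, $\theta_v$ is the expected number $r$ of subtrees.

**Lemma 1.** *If $1\le w=w_{uv}<d_v$, then*
$$\theta_v\ge2-\frac{d_v}{d_v-w}\,(1-wR_{uv}).$$

*Proof.* Given $r=1$, the tree edge at $v$ is uniform among the $d_v$ edges at $v$. So the probability $1-wR_{uv}$ that the tree misses the bundle $uv$ is at least $\mathbb P\{r=1\}\,(d_v-w)/d_v$. Now use $\theta_v\ge2-\mathbb P\{r=1\}$. ∎

### 3.2. Vertices with three neighbours

Suppose that $N(v)=\{u_1,u_2,u_3\}$. Three cases contribute to $Z_v$:

1. The neighbours lie in three different subtrees.
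2. Exactly two of them share a subtree.
3. There is only one subtree.

Their contributions are related as follows. By the matrix-tree theorem, $Z_v$ is the determinant of the Laplacian of $G-v$ with $x_1,x_2,x_3$ added to the diagonal entries of $u_1,u_2,u_3$. We eliminate all other vertices by a Schur complement. This turns the Laplacian into that of a triangle with weights $a,b,c\ge0$ on $u_1u_3$, $u_2u_3$, $u_1u_2$, where $c\ge w_{u_1u_2}$. Thus $Z_v$ is a positive constant times
$$Z=x_1x_2x_3+a(x_1+x_3)x_2+b(x_2+x_3)x_1+c(x_1+x_2)x_3+e(x_1+x_2+x_3), \tag{4}$$
with $e=ab+bc+ca$. We write $R_i=R_{vu_i}$ and $R_{12}=\tau(G/\{v,u_1,u_2\})/\tau(G)$.

**Lemma 2.**

*(a) If the three bundles have weights $h,h,1$, then $1-R_3\le h(1-hR_1)+h(1-hR_2)$.*

*(b) Let the weights be $t,t,1$, and let $R_1,R_2\ge1/h$. If $c\ge1$ or $h^2R_{12}\ge1+\frac1{3h}$, then $\theta_v>2$.*

*Proof.* (a) By (3) and (4),
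$$\begin{aligned}
Z\,(1-R_3)&=h^2(a+b)+2he,\\
Z\,(1-hR_1)&=h(a+c)+(h+1)e,\\
Z\,(1-hR_2)&=h(b+c)+(h+1)e,
\end{aligned}$$
and the claim follows.

(b) Here
$$Z=t^2+ht(a+b)+2tc+ke,\qquad \theta_v=2+\frac{t^2-ke}{Z},\qquad R_{12}=\frac{1+a+b}{Z}. \tag{5}$$
Since $ZR_1=t+ta+hb+c+e$, and symmetrically for $R_2$, the conditions $R_1,R_2\ge1/h$ read
$$ha,\ hb\ \ge\ (t-1)c+te-t. \tag{6}$$
Assume that $\theta_v\le2$, that is, $e\ge t^2/k$. Then $e>1$.

If $c\ge1$, then (6) gives $a+1,\,b+1\ge t(e+1)/h$. Hence
$$e+1\ge(a+1)(b+1)\ge t^2(e+1)^2/h^2 .$$
Since $h^2-t^2=k$, this means $e\le k/t^2<1$, a contradiction.

Now let $h^2R_{12}\ge1+\frac1{3h}$. By (5),
$$h^2(1+a+b)\ge t^2+ke+\left(ht+\tfrac t3\right)(a+b),\qquad\text{that is,}\qquad a+b\ge\frac{3k(e-1)}{2t+3}.$$
By (6), both $a$ and $b$ are at least $\alpha=t(e-1)/h>0$. From $(a-\alpha)(b-\alpha)\ge0$ and $ab\le e$ we get $a+b\le\alpha+e/\alpha$. Also $\alpha\le k(e-1)/(2t+3)$, because $t(2t+3)\le kh$. Altogether,
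$$\frac{2k(e-1)}{2t+3}\le\frac{e}{\alpha}=\frac ht\cdot\frac{e}{e-1}.$$
The left side increases and the right side decreases with $e$. So the inequality also holds at $e=t^2/k$, where it becomes
$$\frac{2(t^2-2t-1)}{2t+3}\le\frac{t^2+t}{t^2-2t-1}.$$
For $t\ge5$ the left side is at least $28/13$ and the right side is at most $15/7<28/13$. This is again a contradiction. ∎

## 4. The degree inequality

This section proves Theorem 2.

### 4.1. A smallest counterexample

Define the *gain* of a vertex set $X$ by
$$g(X)=\frac{\tau(G)}{\tau(G/X)}\cdot\frac{f(d(X))}{\prod_{v\in X}f(d_v)} .$$
Theorem 2 holds for $n=1$. Let $G$ be a counterexample with as few vertices as possible. All its degrees are at least $k$.

The theorem holds for $G/X$ whenever $|X|\ge2$, so $g(X)<1$ for all such $X$. In particular, every $w$-bundle $uv$ satisfies
$$\frac1w\ \ge\ R_{uv}\ >\ \frac{f(d_u+d_v-2w)}{f(d_u)f(d_v)} . \tag{7}$$

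Call $v$ *tied to* $u$ if $d_v=k$ and $w_{uv}=h$. A vertex is tied to at most one other vertex.

**Lemma 3.** *Let $uv$ be a $w$-bundle with $d_v\le d_u$. Then either $2w<d_v$, or $v$ is tied to $u$ and $d_u\ge2h+1$.*

*Proof.* Let $2w\ge d_v$, and put $d'=d_u+d_v-2w$. By (7) we have $wf(d')<f(d_u)f(d_v)$.

Suppose that $d_v\ge2h$. As a function of a real variable $w$, the product $wf(d')$ is log-concave on the interval
$$\left[\,d_v/2,\ (d_u+d_v)/2-h\,\right]$$
and increasing to the right of it. Its values at the two endpoints are
$$\frac{d_v}{2}f(d_u)\qquad\text{and}\qquad h\cdot\frac{(d_u-h)+(d_v-h)}{2}.$$
By (2) both are at least $f(d_u)f(d_v)$, a contradiction.

So $d_v=k$ and $w=h+i$ with $i\ge0$, and $wf(d')<hf(d_u)$. If $i\ge1$, then
$$f(d_u)\le f(d')+\frac{2i+1}{3}\le f(d')+i\le\frac wh f(d'),$$
which is impossible. Hence $w=h$ and $f(d')<f(d_u)$, which forces $d_u>2h$. ∎

For adjacent $u,v$ let
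$$\sigma_{uv}=h\left(R_{uv}-\frac1{d_u}-\frac1{d_v}\right).$$
We give each vertex $v$ the *charge*
$$\chi(v)=\sum_{u\in N(v)}w_{uv}\sigma_{uv}=h\left(\theta_v-1-\sum_{u\in N(v)}\frac{w_{uv}}{d_u}\right). \tag{8}$$
By (1) the total charge is $-2h$.

We group every vertex of degree at least $2h$ with the vertices tied to it. Every untied vertex of degree $k$ forms a group by itself. By Lemma 3 the groups partition the vertex set. We will show that each group has nonnegative charge, which is the desired contradiction.

### 4.2. Estimates for single bundles

**Lemma 4.** *Let $d=d_v\in\{k,2h+1,2h+2\}$ and $\varphi=h/f(d)$. Let $vy$ be a $w$-bundle with $2w<d$, and let $1\le\Delta\le\min\{d-2w,h\}$.*

*(a) We have $\sigma_{vy}>\min\{\frac15,\beta_d(\Delta)\}$, where*
$$\beta_d(\Delta)=\varphi\left(1+\frac{\Delta-1}{3h}\right)-\frac hk-\frac hd .$$

*(b) If $d_y\ge D$ for some $D\in[2h,4h]$, then*
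$$\sigma_{vy}>\min\left\{\frac15,\ \varphi\left(1+\frac{\Delta}{D+h}\right)-\frac hD-\frac hd\right\}.$$

*(c) If $w\le2$ or $d_y>4h$, then $\sigma_{vy}>\frac15$.*

*Proof.* Put $\lambda=\varphi-\frac14-\frac hd$. For the three values of $d$, the number $\frac14-\lambda$ equals
$$\frac1{2k},\qquad \frac{h+1}{(3h+1)(4h+2)},\qquad \frac{h+2}{(3h+2)(2h+2)} .$$
Each of these is at most $\frac1{20}$, so $\lambda\ge\frac15$.

By (7) we have $hR_{vy}>\varphi f(d_y+d-2w)/f(d_y)$. There are three ranges for $d_y$.

- If $d_y>4h$, then $\sigma_{vy}>\lambda$.
- If $2h\le d_y\le4h$, then $\sigma_{vy}>\varphi\left(1+\frac{\Delta}{d_y+h}\right)-\frac h{d_y}-\frac hd$. This bound increases with $d_y$, since $\varphi\Delta\le h$. At $d_y=2h$ it exceeds $\beta_d(\Delta)$.
- If $d_y=k$, then $\sigma_{vy}>\beta_d(d-2w)\ge\beta_d(\Delta)$.

This proves (a), (b), and the case $d_y>4h$ of (c).

Now let $w\le2$. In the second range we may take $\Delta=h$, and the bound is at least $\lambda+\frac\varphi3-\frac14\ge\lambda$. In the third range $\varphi(d-5)/(3h)\ge\frac13$, so the bound is at least $\lambda+\frac14+\frac13-\frac hk\ge\lambda$. ∎

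Explicitly,
$$\begin{aligned}
\beta_k(\Delta)&=\frac{\Delta-1}{3h}-\frac1k,\\
\beta_{2h+1}(\Delta)&=\frac{\Delta-2}{3h+1}-\frac1{4h^2-1},\\
\beta_{2h+2}(\Delta)&=\frac{\Delta-3}{3h+2}-\frac1{2k}+\frac1{2h+2}.
\end{aligned}$$

**Lemma 5.** *Let $uy$ be a bundle with $d_u\ge2h$. If $y$ is not tied to $u$, then $\sigma_{uy}>0$.*

*Proof.* If $d_y\ge2h$, then $2w_{uy}<\min\{d_u,d_y\}$ by Lemma 3. So (7) and (2) give
$$R_{uy}>\max\left\{\frac1{f(d_u)},\frac1{f(d_y)}\right\}\ge\frac1{d_u}+\frac1{d_y}.$$
If $d_y=k$, then $w_{uy}\le t$. Lemma 4(b), applied at $y$ with $\Delta=1$ and $D=2h$, gives $\sigma_{uy}>\min\{\frac15,\frac1{3h}-\frac1{2k}\}>0$. ∎

### 4.3. Untied vertices of degree $k$

Let $v$ be such a vertex. By Lemma 3 all bundles at $v$ have weight at most $t$. A bundle of weight less than $t$ has $\sigma>0$, because $\beta_k(3)>0$. A bundle leading to a vertex of degree at least $2h$ has $\sigma>0$ by Lemma 5.

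So we may assume that a $t$-bundle joins $v$ to a vertex $u_1$ of degree $k$. It contributes more than $t\beta_k(1)=-t/k>-\frac12$ to $\chi(v)$. The remaining bundles have total weight $h$, and we distinguish cases by the largest of their weights.

1. **The largest weight is at most $t-2$.** We may take $\Delta=5$ for each of them. Together they contribute more than $h\min\{\frac15,\frac4{3h}-\frac1k\}>\frac12$.

2. **The largest weight is $t-1$.** One bundle contributes more than $(h-2)\beta_k(3)=\frac{(h-2)^2}{3hk}$. The two other edges contribute more than $\frac25$ by Lemma 4(c). This suffices, since $\frac tk-\frac25=\frac{h-3}{5k}$ and $5(h-2)^2\ge3h(h-3)$.

3. **The largest weight is $t$.** Then $v$ has three neighbours $u_1,u_2,u_3$, with weights $t,t,1$. If $d_{u_2}>4h$, the second bundle contributes more than $t/5\ge1$, and we are done.

   Otherwise we apply Lemma 2(b). By (7), $R_1,R_2>1/h$. If $u_1$ and $u_2$ are adjacent, then $c\ge1$. If they are not, then $X=\{v,u_1,u_2\}$ has $d(X)=d_{u_2}+2$, and $g(X)<1$ gives
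   $$h^2R_{12}>\frac{f(d_{u_2}+2)}{f(d_{u_2})}\ge1+\frac1{3h}.$$
   Hence $\theta_v>2$. As all degrees are at least $k$, (8) yields $\chi(v)\ge h(\theta_v-2)>0$.

### 4.4. Vertices of larger degree

Let $d_u=2h+m$ with $m\ge0$. If no vertex is tied to $u$, then $\chi(u)>0$ by Lemma 5.

Let $v$ be tied to $u$, so that $m\ge1$. By (7),
$$q:=1-hR_{uv}<1-\frac{f(d_u-1)}{f(d_u)}\le\frac1{3h+m}. \tag{9}$$
Lemma 1 gives $\theta_v\ge2-qk/t$. The other $t$ edges at $v$ lead to vertices of degree at least $k$, so (8) gives
$$\chi(v)+h\sigma_{uv}\ \ge\ h\left(\theta_v-1-q-\frac{2h}{d_u}\right)\ >\ -D_m,$$
where
$$D_m=\frac{h(3h-2)}{(h-1)(3h+m)}-\frac{hm}{2h+m}.$$
The numbers $D_m$ decrease with $m$. For $m=3$ the first term is less than $1$ and the second is at least $1$, so $D_m<0$ for $m\ge3$. Furthermore,
$$D_2=\frac{2h^2}{(3h+2)(h^2-1)}<\frac19,\qquad D_1=\frac12+\frac1{4h+2}+\frac1{(h-1)(3h+1)}<0.55 .$$

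Let $j$ be the number of vertices tied to $u$. Let $S$ be the sum of $w_{uy}\sigma_{uy}$ over the other neighbours $y$. The charge of the group of $u$ exceeds $S-jD_m$, and all terms of $S$ are positive by Lemma 5. This settles $m\ge3$.

For $m\le2$ we have $j\le2$, and by Lemma 3 all bundles at $u$ have weight at most $h$. Three cases remain.

1. **$m=2$.** If $u$ has two $h$-bundles, its two other edges give $S>\frac25$ by Lemma 4(c). Otherwise $j=1$, and the other $h+2$ edges lie in bundles of weight at most $t$. Then $\beta_{2h+2}(4)\ge\frac1{2h+2}$ gives $S>\frac12$. In both cases $S>2D_2$.

2. **$m=1$ and $j=1$.** The other bundles have total weight $h+1$. We consider the largest of their weights.
   - If it is $h$, this bundle leads to a vertex of degree at least $2h+1$, by Lemma 3. By Lemma 4(b) it contributes more than $\frac h{2h+1}-\frac h{(3h+1)^2}>0.44$. The last edge contributes more than $0.2$.
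   - If it is $t$, this bundle contributes more than $t\beta_{2h+1}(3)\ge\frac5{19}-\frac5{143}>0.22$. The two other edges contribute more than $0.4$.
   - If it is smaller, then $S>(h+1)\min\{\frac15,\beta_{2h+1}(5)\}>0.9$.

   In each case $S>D_1$.

3. **$m=1$ and $j=2$.** The bundles at $u$ have weights $h,h,1$. By Lemma 2(a) and (9), the single edge has resistance greater than $\frac{h+1}{3h+1}$. Therefore
   $$S>\frac{h(h+1)}{3h+1}-\frac hk-\frac h{2h+1}\ge\frac{42}{19}-\frac{144}{143}>1.2>2D_1 .$$

Every group thus has nonnegative charge, while the total charge is $-2h$. This proves Theorem 2. ∎

## 5. Regular graphs and the order of the minimum

### 5.1. Graphs without straight vertices

Call a vertex *straight* if it has exactly two neighbours and is joined to each by $h$ edges. A $k$-regular graph has no straight vertex, so Theorem 3 is a special case of the next result.

**Theorem 4.** *For every odd $k\ge11$ there is an $\varepsilon>0$ with the following property. If $G$ is $k$-edge-connected, has $n\ge2$ vertices, has maximum degree at most $2h$ and has no straight vertex, then $\tau(G)\ge(1+\varepsilon)^nh^{n-1}$.*

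*Proof.* For $n=2$ we have $\tau(G)\ge k>h$, so let $n\ge3$. Note that $f(d_v)=h$ for all $v$.

Let $0<\delta<1/h$. Call $v$ *profitable* if $g(X)\ge1+\delta$ for some set $X$ consisting of $v$ and one or two of its neighbours. If $v$ is not profitable, each $w$-bundle $uv$ satisfies
$$(1+\delta)\,hR_{uv}>f(d_u+d_v-2w)/h\ge1. \tag{10}$$
Since $R_{uv}\le1/w$, this implies $w\le h$.

We claim that there is a $\gamma>0$, depending only on $k$, such that for all small $\delta$ every vertex $v$ that is neither profitable nor tied has $\theta_v\ge2+\gamma$. There are three cases.

1. **$d_v=2h$.** As $v$ is not straight, some bundle at $v$ has weight at most $t$. Then (10) gives $(1+\delta)h\theta_v>2h+\frac1{3h}$.

2. **$d_v=k$, and the weights at $v$ are not $t,t,1$.** All weights are at most $t$. Summing (10) over the bundles at $v$ gives
   $$(1+\delta)h\theta_v>k+\frac2{3h}\sum w(t-w).$$
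   If at least three weights are less than $t$, the sum is at least $3(t-1)$. Otherwise the weights are $t,w,h-w$ with $2\le w\le t-1$, and the sum is at least $(t-1)+2(t-2)$. So it is always at least $3t-5$, which exceeds $3h/2$. The right side is therefore at least a constant larger than $2h$.

3. **The weights at $v$ are $t,t,1$.** Suppose that the claim fails. Then there is a sequence of such vertices, in varying graphs, with $\delta\to0$ and $\limsup\theta_v\le2$. Along a subsequence, $u_1$ and $u_2$ are always adjacent or always nonadjacent, and the vector $(1,a,b,c,e)/Z$ from (5) converges to a nonzero limit $(z,z_a,z_b,z_c,z_e)$.

   In the limit $R_1,R_2\ge1/h$ and $R_3>1/h$, by (10). In the nonadjacent case $d(\{v,u_1,u_2\})\ge2h+1$, so the limit also satisfies $h^2R_{12}\ge1+\frac1{3h}$.

   If $z>0$, then $a,b,c$ converge. The proof of Lemma 2(b) applies to their limits and gives $\lim\theta_v>2$, a contradiction.

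   If $z=0$, then $z_az_b+z_bz_c+z_cz_a=zz_e=0$, and (6) becomes $hz_a,\,hz_b\ge(t-1)z_c+tz_e$. Hence $z_c=z_e=0$. By (4) the limit of $R_3$ is then $t(z_a+z_b)/\big(ht(z_a+z_b)\big)=1/h$, again a contradiction.

This proves the claim.

A tied vertex that is not profitable has $\theta_v\ge2-3\delta$, by Lemma 1 and (10). If $v$ is tied to $u$, then $d(\{u,v\})\ge k$ forces $d_u=2h$. Since $u$ is not straight, no other vertex is tied to it. So at most $n/2$ vertices are tied.

Fix a small $\delta\le\gamma/6$, and let $P$ be the number of profitable vertices. All vertices have $\theta_v\ge1$, so (1) gives
$$0>\sum_v(\theta_v-2)\ge-P-\frac32\delta n+\gamma\left(\frac n2-P\right).$$
Hence $P>\gamma n/(4+4\gamma)$.

A ball of radius two has at most $4h^2+1$ vertices. We can therefore choose $s\ge P/(4h^2+1)$ disjoint sets $X_1,\dots,X_s$ with gain at least $1+\delta$. Let $G'$ arise by contracting each of them. Rayleigh's principle, applied to one identification at a time, gives
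$$\frac{\tau(G)}{\tau(G')}\ge\prod_{i=1}^s\frac{\tau(G)}{\tau(G/X_i)} .$$
Theorem 2 for $G'$ now yields
$$\tau(G)\ge h^{n-1}\prod_{i=1}^s g(X_i)\ge(1+\delta)^sh^{n-1}.$$
As $s$ is at least a constant multiple of $n$, the theorem follows. ∎

### 5.2. The order of magnitude

To complete the proof of Theorem 1, we show that every $k$-edge-connected graph $G$ with $n\ge3$ vertices has $\tau(G)\ge\varepsilon nh^{n-2}$. Here $\varepsilon\le1$ is taken from Theorem 4.

If $d_u\ge2h+1$, Mader's theorem provides two edges $uy,uy'$ whose lift keeps the graph $k$-edge-connected. The lift does not increase $\tau$. To see this, let $L$ be the Laplacian with the row and column of $u$ deleted, and let $\Gamma=L^{-1}$. The lift subtracts $\mathbf e_y\mathbf e_{y'}^{\mathsf T}+\mathbf e_{y'}\mathbf e_y^{\mathsf T}$ from $L$. It thus multiplies the determinant by
$$(1-\Gamma_{yy'})^2-\Gamma_{yy}\Gamma_{y'y'}\le1,$$
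because $0\le\Gamma_{yy'}\le\Gamma_{yy}=R_{uy}\le1$. So we may assume that all degrees are at most $2h$.

If all vertices are straight, then $\tau(G)=nh^{n-1}$. Otherwise the straight vertices are the inner vertices of paths of $h$-bundles whose ends are not straight. The two ends of such a path are distinct, by the degree bound. Let the paths have lengths $\ell_1,\ell_2,\dots$, and replace the $i$-th path by a set $B_i$ of $h$ parallel edges.

The resulting graph $G_0$ is a contraction of $G$ with $n_0\ge2$ vertices, and their degrees are unchanged. A vertex that is straight in $G_0$ would have been straight in $G$. Hence Theorem 4 applies to $G_0$.

A spanning tree of $G$ either uses every bundle of the $i$-th path or omits exactly one. Summing over the spanning trees $T$ of $G_0$, we obtain
$$\tau(G)=h^{n-n_0}\sum_T\ \prod_{i:\,T\cap B_i=\emptyset}\ell_i\ \ge\ h^{n-n_0}\,\tau(G_0)\Big(1+\sum_i(\ell_i-1)q_i\Big),$$
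where $q_i$ is the probability that a random spanning tree of $G_0$ avoids $B_i$.

The graph $G_0-B_i$ is connected, so the resistance $\rho$ between the ends of $B_i$ in it is at most $n_0-1$. Thus $q_i=1/(1+h\rho)\ge1/(hn_0)$. Since $\sum_i(\ell_i-1)=n-n_0$, we conclude that
$$\tau(G)\ge h^{n-1}(1+\varepsilon)^{n_0}\left(1+\frac{n-n_0}{hn_0}\right)\ge h^{n-1}\cdot\varepsilon n_0\cdot\frac{n}{hn_0}=\varepsilon nh^{n-2}.$$
Together with Theorem 2, this proves Theorem 1. ∎

### 5.3. Relation to the small cases of Ok and Thomassen

Some restriction on $k$ is necessary, since $c_3<2$. For $k\in\{5,7,9\}$ we may triple every edge and apply Theorem 2 with $3k$ in place of $k$. This gives
$$\frac k2+\frac16\le c_k\le\frac{k+1}{2}.$$
For $k=5$ the lower bound is weaker than the bound $2.75$ of [9].

Our proof does not reach these three values as it stands. For instance, when $t=4$ the numbers $a=b=4/3$ and $c=0$ satisfy the hypotheses of Lemma 2(b) but give $\theta_v=2$. Whether $c_k=(k+1)/2$ also holds for $k=5,7,9$ remains open.
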